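\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\dout}{d_{out}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Spectral Lower Bound on the\\ I/O Complexity of Computation Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Jain and Zaharia that bounds the I/O of an arbitrary computation from below by the smallest Laplacian eigenvalues of its graph. Its proof combines a partition lemma, a quadratic program over permutation matrices, and a trace inequality from the theory of quadratic assignment. In this paper, we give a proof that uses none of these. We count the values that outlive their segment of the schedule, and we compare this count with the eigenvalues using the fact that $k-1$ homogeneous linear equations in $k$ unknowns have a nonzero solution. The argument is self-contained, improves the memory term from $2kM$ to $2(k-1)M$, and also yields the unnormalized and parallel versions of the bound.
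\end{abstract}

\section{Introduction}

A computation whose intermediate results do not fit in fast memory must move some of them to slow memory and back. Lower bounds on this traffic are usually proved one algorithm at a time. Jain and Zaharia~\cite[Theorem 4]{JZ} gave a bound that applies to every computation graph $G$. If $G$ has $n$ vertices and fast memory holds $M$ values, then for each $1\le k\le n$ the optimal I/O satisfies
\begin{equation}\label{original}
J_G^*\ \ge\ \floor{\frac nk}\sum_{i=1}^k\lambda_i(\tilde L)-2kM,
\end{equation}
where $\tilde L$ is the Laplacian of $G$ with each edge $(u,v)$ weighted by $1/\dout(u)$.

We present a short proof of \eqref{original} in the same memory model (Section~\ref{model}). We cut the schedule into $k$ segments and consider one set $C$: the values that are still needed after their own segment ends. All but $(k-1)M$ of them cost two I/Os each. We then choose $k$ test vectors, constant on segments, which show that the eigenvalue term of \eqref{original} is at most $2|C|$ (Section~\ref{spectral}). The only fact about eigenvalues that we assume is that a real symmetric matrix has an orthonormal eigenbasis.

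The resulting bound exceeds \eqref{original} by $2M$. The same test vectors prove the two variants of \eqref{original} given in \cite{JZ}, with the same gain, which we illustrate on the hypercube (Section~\ref{specific}).

\section{Related Work}

Cutting an execution into segments goes back to the red-blue pebble game of Hong and Kung~\cite{HK}. Ballard et al.~\cite{BDHS} attach a read set and a write set to each segment and bound their sizes by edge expansion. Elango et al.~\cite{ERPRS} instead consider the values that are live at a single moment, and charge a write and a read to each one that does not fit in fast memory. Our Lemma~\ref{count} makes this charge at $k-1$ moments, assigning each value to at most one of them.

To our knowledge, the only published proof of \eqref{original} is the one in \cite{JZ}. It starts from the lemma of Ballard et al.\ and converts the read and write sets into weighted edge boundaries. It writes their sum as a quadratic program over permutation matrices, relaxes the program to orthogonal matrices, and applies a trace inequality of Finke, Burkard and Rendl~\cite{FBR} to the Laplacian and a block matrix encoding the partition. One can shorten the matrix part by quoting the partitioning bound of Donath and Hoffman~\cite{DH} or the minimum principle of Ky Fan~\cite{Fan}, but the proof then still rests on a theorem about sums of eigenvalues. We keep the Laplacian and the nearly equal segments of \cite{JZ}. We need no read and write sets, no optimization program, and no such theorem.

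We claim no new matrix inequality. Our choice of test vectors is the classical dimension count behind the Courant--Fischer theorem and Wielandt's extension of it~\cite{Wie}, and it is one way of proving Fan's principle. Labelling the parts of a partition by equidistant points, which may be rotated freely, is also familiar from spectral partitioning; see Riolo and Newman~\cite{RN}. Our contribution is the direct route from these elementary ideas to the I/O bound.

\section{Computation Graphs and Memory Model}\label{model}

We work in the model of \cite{JZ}. A computation is a directed acyclic graph $G=(V,E)$ on $n$ vertices. Each vertex produces one value, and an edge $(u,v)$ means that $u$ is an operand of its \emph{child} $v$. Fast memory holds at most $M$ values at a time. Slow memory is unbounded and initially empty.

An \emph{execution} evaluates every vertex exactly once, in a topological order. To evaluate a vertex, its operands must be in fast memory, and the result appears there. Between evaluations, values may be written to slow memory, read back, or discarded. Each write and each read is one I/O. The first arrival of an input and the reporting of an output are free. Since nothing is recomputed, a value that has left fast memory can be used again only if it was written out and is then read back. This applies to inputs as well.

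We write $J_G^*$ for the least number of I/Os in any execution, with $J_G^*=\infty$ if there is none.

\section{Spectral Bounds via Test Vectors}\label{spectral}

We first bound the number of values that pass between segments in terms of the I/O. We then bound the eigenvalues in terms of that number, which completes the proof of \eqref{original}. Finally we treat several processors.

\medskip\noindent\textbf{Notation:} Let $\dout(u)$ be the out-degree of $u$. The Laplacian $\tilde L$ is the symmetric matrix given by
\[
x^T\tilde Lx=\sum_{(u,v)\in E}\frac{(x(u)-x(v))^2}{\dout(u)}\qquad(x\in\R^V).
\]
Let $0\le\lambda_1\le\dots\le\lambda_n$ be its eigenvalues, with orthonormal eigenvectors $f_1,\dots,f_n$. Expanding $x$ in this basis shows that
\begin{equation}\label{rayleigh}
x^T\tilde Lx\ge\lambda_i\|x\|^2\qquad\text{whenever } x\perp f_1,\dots,f_{i-1}.
\end{equation}

\subsection{Counting Values over Segments}

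Fix an execution with $J$ I/Os, and cut its evaluation order into $k$ consecutive segments of at least $\floor{n/k}$ vertices each. Let $s(v)\in\{1,\dots,k\}$ be the segment containing $v$, and let $C$ be the set of vertices that have a child in a later segment.

\begin{lemma}\label{count}
$2|C|\le J+2(k-1)M$.
\end{lemma}
\begin{proof}
Each vertex of $C$ lies in one of the first $k-1$ segments and is still needed when that segment ends. At most $M$ values are in fast memory at each of these $k-1$ moments. So at least $|C|-(k-1)M$ vertices of $C$ are absent when their segment ends, and each of them costs a write and a read.
\end{proof}

\subsection{Spectral Bounds}

\begin{theorem}[Spectral Bound]\label{main}
For every computation graph $G$ and every $1\le k\le n$,
\[
J_G^*\ \ge\ \floor{\frac nk}\sum_{i=1}^k\lambda_i(\tilde L)-2(k-1)M.
\]
\end{theorem}
\begin{proof}
For $y\in\R^k$, define $\hat y\in\R^V$ by $\hat y(v)=y(s(v))$. Choose unit vectors $y_k,y_{k-1},\dots,y_1\in\R^k$, in this order, so that
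\[
y_i\perp y_{i+1},\dots,y_k\qquad\text{and}\qquad \hat y_i\perp f_1,\dots,f_{i-1}.
\]
This is possible because $y_i$ has $k$ coordinates and must satisfy only $(k-i)+(i-1)=k-1$ homogeneous linear equations.

Each coordinate of $y_i$ is repeated at least $\floor{n/k}$ times in $\hat y_i$, so $\|\hat y_i\|^2\ge\floor{n/k}$. The square matrix with rows $y_1,\dots,y_k$ is orthogonal, so any two of its columns are at squared distance $2$. Hence, by \eqref{rayleigh},
\begin{equation}\label{chain}
\floor{\frac nk}\sum_{i=1}^k\lambda_i
\ \le\ \sum_{(u,v)\in E}\frac{\sum_{i=1}^k\bigl(y_i(s(u))-y_i(s(v))\bigr)^2}{\dout(u)}
\ =\sum_{\substack{(u,v)\in E\\ s(u)\ne s(v)}}\frac{2}{\dout(u)}
\ \le\ 2|C|.
\end{equation}
The last step holds because every edge between segments starts in $C$, and at most $\dout(u)$ edges start at $u$. Lemma~\ref{count} finishes the proof.
\end{proof}

This proves \eqref{original}. The proof uses only that the edge weights are nonnegative and that those leaving any one vertex sum to at most $1$. Other weights are therefore allowed, and uniform weights recover \cite[Theorem 5]{JZ}.

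\begin{theorem}[Unnormalized Bound]\label{plain}
Let $L$ be the ordinary Laplacian of the undirected graph underlying $G$, and let $\Delta=\max_u\dout(u)\ge1$. For every $1\le k\le n$,
\[
J_G^*\ \ge\ \frac1\Delta\floor{\frac nk}\sum_{i=1}^k\lambda_i(L)-2(k-1)M.
\]
\end{theorem}
\begin{proof}
Repeat the proof of Theorem~\ref{main} with $L/\Delta$ in place of $\tilde L$, that is, with every denominator $\dout(u)$ replaced by $\Delta$.
\end{proof}

\subsection{Parallel Spectral Bounds}

Now let the vertices be divided arbitrarily among $p$ processors, each with its own fast memory of size $M$. A processor pays one I/O for every value that it sends or receives, whether the other party is slow memory or another processor. The next theorem contains \cite[Theorem 6]{JZ}.

\begin{theorem}[Parallel Bound]\label{parallel}
For every $1\le k\le n$, a processor that evaluates $n'$ vertices incurs at least
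\[
\floor{\frac{n'}k}\sum_{i=1}^k\lambda_i(\tilde L)-2(k-1)M
\]
I/Os. In particular, some processor incurs at least $\floor{n/(kp)}\sum_{i=1}^k\lambda_i(\tilde L)-2(k-1)M$.
\end{theorem}
\begin{proof}
Let $J$ be the I/O of the processor. We may assume $n'\ge k$, since otherwise the bound is not positive. Cut the processor's own evaluation order into $k$ consecutive segments of at least $\floor{n'/k}$ vertices. Put $s(v)=0$ for vertices evaluated elsewhere, with the convention $y(0)=0$, and choose $y_k,\dots,y_1$ as before.

The first inequality of \eqref{chain} holds with $n'$ in place of $n$. The numerator belonging to an edge is now $2$ if the edge joins two different segments, $1$ if exactly one endpoint is evaluated on this processor, and $0$ otherwise. Let $c(u)$ be the largest numerator among the edges leaving $u$, with $c(u)=0$ for a sink. Then
\[
\floor{\frac{n'}k}\sum_{i=1}^k\lambda_i\ \le\ \sum_{u\in V}c(u).
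\]
If $c(u)=1$, the processor must send or receive $u$. If $c(u)=2$, it must both send and receive $u$, unless $u$ is in its fast memory when the segment of $u$ ends. As in Lemma~\ref{count}, there are at most $(k-1)M$ such exceptions. Thus $\sum_u c(u)\le J+2(k-1)M$. For the last claim, take a processor with $n'\ge n/p$.
\end{proof}

\section{An Analytical Bound for the Hypercube}\label{specific}

The gain of $2M$ matters most when $k$ is small. In \cite{JZ}, the Bellman--Held--Karp algorithm on $l$ cities is modelled by the $l$-dimensional hypercube, with edges directed toward the all-ones vertex. Here $n=2^l$ and $\Delta=l$, and the spectrum of $L$ begins with $0$ followed by $l$ copies of $2$. For $2\le k\le l+1$, Theorem~\ref{plain} gives
\[
J_G^*\ \ge\ 2(k-1)\left(\frac1l\floor{\frac{2^l}k}-M\right).
\]
At $k=2$ this is positive for $M<2^{l-1}/l$. With the memory term $2kM$, the same choice of $k$ requires $M<2^{l-2}/l$.

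\section{Conclusion}

We proved the spectral I/O bound of Jain and Zaharia by estimating one quantity from two sides: the number of values that outlive their segment. The capacity of fast memory bounds it from above, and $k$ test vectors found by counting equations bound it from below. The argument gives the sequential, unnormalized and parallel bounds, each with a slightly smaller memory term.

\begin{thebibliography}{9}

\bibitem{BDHS} G. Ballard, J. Demmel, O. Holtz, and O. Schwartz. Graph expansion and communication costs of fast matrix multiplication. \emph{Journal of the ACM} 59(6), 2012.

\bibitem{DH} W. E. Donath and A. J. Hoffman. Lower bounds for the partitioning of graphs. \emph{IBM Journal of Research and Development} 17:420--425, 1973.

\bibitem{ERPRS} V. Elango, F. Rastello, L.-N. Pouchet, J. Ramanujam, and P. Sadayappan. On characterizing the data movement complexity of computational DAGs for parallel execution. arXiv:1404.4767, 2014.

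\bibitem{Fan} K. Fan. On a theorem of Weyl concerning eigenvalues of linear transformations I. \emph{Proceedings of the National Academy of Sciences} 35:652--655, 1949.

\bibitem{FBR} G. Finke, R. E. Burkard, and F. Rendl. Quadratic assignment problems. \emph{Annals of Discrete Mathematics} 31:61--82, 1987.

\bibitem{HK} J.-W. Hong and H. T. Kung. I/O complexity: The red-blue pebble game. In \emph{Proceedings of STOC}, 326--333, 1981.

\bibitem{JZ} S. Jain and M. Zaharia. Spectral lower bounds on the I/O complexity of computation graphs. In \emph{Proceedings of SPAA}, 329--338, 2020. Theorem numbers refer to the full version, arXiv:1909.09791.

\bibitem{RN} M. A. Riolo and M. E. J. Newman. First-principles multiway spectral partitioning of graphs. arXiv:1209.5969, 2012.

\bibitem{Wie} H. Wielandt. An extremum property of sums of eigenvalues. \emph{Proceedings of the American Mathematical Society} 6:106--110, 1955.

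\end{thebibliography}

\end{document}
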